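\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\Arrowvert {#1}\Arrowvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Constraint maps with rough targets]{Optimal regularity of constraint maps\\ with rough targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how regular a target $M\subset\R^m$ must be for continuous energy minimising maps $u:B_1\subset\R^n\to M$ to be of class $C^{1,1}$, a question raised by Figalli, Guerra, Kim and Shahgholian. An exterior ball condition together with a Dini continuous normal is sufficient; in particular, so is $\partial M\in C^{1,1}$. The ball condition cannot be dropped, and for $m\geq4$ the Dini condition cannot be weakened. More precisely, we find the optimal modulus of continuity of $\nabla u$ for every modulus of continuity of the normal. Under the ball condition alone it is
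$$
r\sqrt{\log(1/r)}.
$$
We also show that Frehse's $C^{1,1}$ theorem fails for maps constrained to a general convex set, while it holds for convex polyhedra and for positive semidefinite matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The subject of this paper is the regularity of \emph{constraint maps}, that is, of minimisers of
\begin{equation}\label{eq:energy}
E(u)=\int_{B_1}\Big(\frac12|\nabla u|^2+f\cdot u\Big)\,dx
\end{equation}
among maps with values in a closed set $M\subset\R^m$. When $M$ is the closure of a smooth domain and $f=0$, such maps solve
$$
\Delta u=A_u(\nabla u,\nabla u)\,\chi_{\{u\in\partial M\}},
$$
where $A$ is the second fundamental form of $\partial M$. The right hand side jumps across the free boundary, so one cannot expect more than $C^{1,1}$. Like harmonic maps, constraint maps may have discontinuities, and finer regularity is studied on open sets where $u$ is continuous.

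For smooth targets, the $W^{2,p}$ and $C^{1,\alpha}$ theory goes back to \cite{Tom72,Hil72,HW79,DF86,Duz87}, and the endpoint $C^{1,1}$ estimate was obtained in \cite{FKS24}. Much less smoothness is needed in two special situations. In the scalar obstacle problem, a $C^{1,1}$ obstacle gives a $C^{1,1}$ solution \cite{Fre72,CK80}. For curves ($n=1$), it is enough that $M$ has positive reach \cite{Can88,Lyt05}. In \cite[Problem 7.1]{FGKS26}, Figalli, Guerra, Kim and Shahgholian ask which regularity of $\partial M$ guarantees that constraint maps are $W^{2,\infty}_{\rm loc}$ on their continuity set. The question is recalled as open by Du, Tang and Wang \cite{DTW26}, who settled the endpoint regularity for the system $\Delta u=u/|u|$ and noted that their method does not apply directly to constraint maps.

Here we answer this question. The answer differs from the one for curves: positive reach is not enough, and a Dini condition on the normal appears as well.

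Our starting point is the argument of Figalli, Kim and Shahgholian for transmission problems \cite{FKS20}, which builds on \cite{ALS13,FS14}; see \cite{DHN26} for recent endpoint estimates in vectorial Bernoulli problems. In \cite{FKS20}, a bounded forcing term gives a $BMO$ estimate, so that the averages of the top order derivative change by a bounded amount from one dyadic scale to the next. One then shows that large averages make the forcing term decay, and a dichotomy over scales gives the $L^\infty$ bound.

In our problem the forcing term need not decay, as the map may lie on $\partial M$ everywhere. What survives is a version of the dichotomy for each direction in the target: \emph{if the averaged Hessian is large in some direction, then the forcing term is almost orthogonal to that direction} (Lemma \ref{lemma:dual}). This rests on the Harnack inequality, used as in the classical proof of quadratic growth for the obstacle problem \cite{Caf98}. We then construct minimisers for which the resulting estimates are attained.

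\subsection{Definitions and standing assumptions}
We fix $n\geq2$ and $m\geq 2$, and write $(g)_{z,r}$ for the average of $g$ over $B_r(z)$. The force $f:B_1\to\R^m$ is Lipschitz. A map $u\in W^{1,2}(B_1;\R^m)$ is a \emph{constraint map} if $u\in M$ a.e., and $E(u)\le E(v)$ for every $M$-valued $v$ with $v-u\in W_0^{1,2}$. We use the following conditions on $M$.

\begin{enumerate}[(i)]
\item (Positive reach) There is $R>0$ such that every point $y$ with $\dist(y,M)<R$ has a unique nearest point $\Pi(y)\in M$. For the closure of a $C^1$ domain, this is the uniform exterior ball condition. Convex sets satisfy it with any $R$.

\item (Regularity of the normal) A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,1]$ which vanishes exactly at $0$ and is constant on $[1,\infty)$. We write $\partial M\in C^{1,\omega}$ if $M$ is the closure of a $C^1$ domain whose outer unit normal satisfies
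$$
|\nu(p)-\nu(q)|\le\Lambda\,\omega(|p-q|)\quad\text{for all }p,q\in\partial M
$$
and some constant $\Lambda$. We call $\omega$ \emph{Dini} if $\int_0^1\frac{\omega(t)}{t}\,dt<\infty$.
\end{enumerate}

To each modulus we associate the function
\begin{equation}\label{eq:S}
S_\omega(r)=\inf_{r\le\rho\le1}\left\{\sqrt{\log\frac e\rho}+\int_r^\rho\frac{\omega(t)}t\,dt\right\},\qquad 0<r\le1.
\end{equation}
It is non-increasing, and it is bounded if and only if $\omega$ is Dini. If $\omega(t)\simeq|\log t|^{-a}$ near $0$, then as $r\to0$
$$
S_\omega(r)\simeq
\begin{cases}
|\log r|^{1/2}&\text{for }0<a\le\frac12,\\
|\log r|^{1-a}&\text{for }\frac12<a<1,\\
\log|\log r|&\text{for }a=1.
\end{cases}
$$

\subsection{Main results}
We begin with the regularity estimates.

\begin{theorem}\label{theorem:reg}
Let $M\subset\R^m$ have positive reach, and let $u$ be a continuous constraint map in $B_1$. Then $u\in C^1(B_1;\R^m)$, and the following hold for all $x,y\in B_{1/2}$ with $r=|x-y|>0$.
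\begin{enumerate}[(a)]
\item $|\nabla u(x)-\nabla u(y)|\le Cr\sqrt{\log(e/r)}$.
\item If moreover $\partial M\in C^{1,\omega}$, then $|\nabla u(x)-\nabla u(y)|\le CrS_\omega(r)$. In particular, $u\in W^{2,\infty}(B_{1/2};\R^m)$ whenever $\omega$ is Dini.
\end{enumerate}
The constant $C$ depends only on $n$, $m$, $R$, $\norm{f}_{C^{0,1}(B_1)}$, $\norm{\nabla u}_{L^\infty(B_{3/4})}$ and, in (b), on $\Lambda$ and $\omega$.
\end{theorem}

Both estimates are optimal.

\begin{theorem}\label{theorem:sharp}
Let $n\geq2$, $m\geq4$, and let $\omega$ be any modulus. There exist a set $M\subset\R^m$ of positive reach with $\partial M\in C^{1,\omega}$, a Lipschitz constraint map $u:B_1\to M$ with $f=0$, and $c_0>0$, such that
\begin{equation}\label{eq:lower}
|\nabla u(re_1)-\nabla u(0)|\geq c_0\,rS_\omega(r)\quad\text{for all }r\in(0,1).
\end{equation}
There is also such an example in which $M$ is convex and $f$ is a constant vector. In both cases, $u\notin W^{2,\infty}$ near the origin if $\omega$ is not Dini.
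\end{theorem}

The loss in Theorem \ref{theorem:sharp} is caused by a slowly turning normal. Many targets with corners produce no loss at all.

\begin{theorem}\label{theorem:corner}
Let $M$ have positive reach, and let $u$ be a continuous constraint map in $B_1$. Then $u\in W^{2,\infty}(B_{1/2};\R^m)$ in each of the following cases.
\begin{enumerate}[(a)]
\item $M$ is an intersection of finitely many closed half-spaces.
\item $M$ is the cone of positive semidefinite symmetric $d\times d$ matrices, or the set of such matrices with trace one.
\item $f=0$ and $m=2$; or $f=0$, $n=2$, $m=3$, and $u$ is weakly conformal.
\end{enumerate}
\end{theorem}

Case (a) includes the multiple membranes problem, for which the result is due to Savin and Yu \cite{SY19}.

\begin{remark}\label{remark:ball}
Positive reach cannot be omitted from Theorem \ref{theorem:reg}. Let $\omega$ be a modulus with $\omega(t)/t\to\infty$ as $t\to0$, and set
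$$
M=\Big\{y\in\R^2:y_2\le\int_0^{|y_1|}\omega(t)\,dt\Big\}.
$$
Then $\partial M\in C^{1,\omega}$. Let $\gamma$ be the arclength parametrisation of $\partial M$ with $\gamma(0)=0$, and let $u(x)=\gamma(x_1)$. The projection onto the convex set $\overline{\R^2\setminus M}$ is $1$-Lipschitz and sends $M$ to $\partial M$, which is intrinsically a line. Hence $u$ is a constraint map with $f=0$. However, $|\gamma'(t)-\gamma'(0)|\geq c\,\omega(|t|)$ for small $t$, so $u\notin C^{1,1}$.

The answer to \cite[Problem 7.1]{FGKS26} is therefore as follows. Among the classes $C^{1,\omega}$ of domains with compact boundary, the threshold is exactly $C^{1,1}$ (the example is local, so the boundary can be closed up). Under an exterior ball condition, the threshold that works in all dimensions is exactly $C^{1,\rm Dini}$.
\end{remark}

\subsection{Organisation of the paper}
Theorems \ref{theorem:reg}, \ref{theorem:sharp} and \ref{theorem:corner} are proved in Sections \ref{section:reg}, \ref{section:sharp} and \ref{section:corner}. Section \ref{section:discuss} describes what is left open. The Appendix contains two auxiliary lemmas.

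\section{Proof of Theorem \ref{theorem:reg}: regularity estimates}\label{section:reg}

After a dilation of the target we may assume that $R=1$. We call $\nu\in\R^m$ a \emph{normal} at $q\in M$ if there is a constant $K$ such that $\nu\cdot(y-q)\le K|y-q|^2$ for all $y\in M$. For instance, $y-\Pi(y)$ is a normal at $\Pi(y)$. We need two facts from \cite[Theorem 4.8]{Fed59}. First, every normal $\nu$ at $q$ satisfies
\begin{equation}\label{eq:normal}
\nu\cdot(y-q)\le\frac{|\nu|}2|y-q|^2\quad\text{for all }y\in M.
\end{equation}
Second,
\begin{equation}\label{eq:proj}
|\Pi(y)-\Pi(y')|\le\frac{|y-y'|}{1-\delta}\quad\text{if }\dist(y,M),\ \dist(y',M)\le\delta<1.
\end{equation}

We first derive the Euler--Lagrange equation.

\begin{lemma}\label{lemma:EL}
Under the assumptions of Theorem \ref{theorem:reg}, $u\in W^{2,p}_{\rm loc}(B_1;\R^m)$ for every $p<\infty$. The field
$$
\mu=\Delta u-f
$$
satisfies $|\mu|\le|\nabla u|^2+|f|$, and $\mu(x)$ is a normal at $u(x)$ for a.e.\ $x$.
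\end{lemma}

\begin{proof}
Let $\vp\in W^{1,2}\cap L^\infty$ have compact support in $B_1$. For small $\e>0$, put $u_\e=u+\e\vp$ and $d_\e=\dist(u_\e,M)\le\e|\vp|$. By \eqref{eq:proj}, $|\nabla\Pi(u_\e)|\le(1-d_\e)^{-1}|\nabla u_\e|$ a.e. Also $|\Pi(u_\e)-u_\e|=d_\e$. Thus $E(u)\le E(\Pi(u_\e))$ gives
\begin{equation}\label{eq:var}
0\le\e\int(\nabla u:\nabla\vp+f\cdot\vp)\,dx+\int d_\e\,(|\nabla u|^2+|f|)\,dx+O(\e^2).
\end{equation}
Using $d_\e\le\e|\vp|$ and letting $\e\to0$, we see that the distribution $\mu$ is a function with $|\mu|\le|\nabla u|^2+|f|$. By Lemma \ref{lemma:lip}, $\nabla u$ is locally bounded. Hence so is $\Delta u$, and $u\in W^{2,p}_{\rm loc}$.

Next, let $p,y\in M$ and $t\in[0,1]$, and suppose that $z=p+t(y-p)$ has distance $d\in(0,1)$ from $M$. We apply \eqref{eq:normal} at $q=\Pi(z)$, with $\nu=(z-q)/d$, to the points $p$ and $y$. Taking the convex combination of the two inequalities,
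$$
d\le\tfrac12\big((1-t)|p-q|^2+t|y-q|^2\big)=\tfrac12\big(d^2+t(1-t)|y-p|^2\big),
$$
and so $d\le t|y-p|^2$. Now take $\vp=\eta\,(y-u)$ with $y\in M$ and $0\le\eta\in C_c^\infty(B_1)$. Then $d_\e\le\e\eta|y-u|^2$, and \eqref{eq:var} yields
$$
\mu\cdot(y-u)\le(|\nabla u|^2+|f|)\,|y-u|^2\quad\text{a.e.}
$$
We conclude by letting $y$ run through a countable dense subset of $M$.
\end{proof}

In the rest of this section, $C$ denotes constants with the dependence stated in Theorem \ref{theorem:reg}. Let $h$ solve $\Delta h=f$ in $B_{3/4}$ with $\norm{h}_{C^2(B_{3/4})}\le C$, and put $w=u-h$. Then $\Delta w=\mu$ and $|\mu|\le C$ in $B_{3/4}$. For $z\in B_{1/2}$ and $r\le r_0=2^{-6}$, we define
$$
P_{z,r}=(D^2w)_{z,r}.
$$
This is an $n\times n$ array of vectors $P_{z,r}^{ij}\in\R^m$. For $e\in\R^m$, we write $e\cdot P_{z,r}$ for the real matrix $(e\cdot P^{ij}_{z,r})$.

\begin{lemma}\label{lemma:bmo}
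Let $z\in B_{1/2}$ and $r\le r_0$. Then $|P_{z,r_0}|\le C$ and
\begin{equation}\label{eq:morrey}
|\nabla u(x)-\nabla u(z)|\le Cr\,(1+|P_{z,r}|)\quad\text{for }x\in B_r(z).
\end{equation}
Moreover, for every $e\in\R^m$,
\begin{equation}\label{eq:incr}
|e\cdot(P_{z,r/2}-P_{z,r})|\le C\norm{e\cdot\mu}_{L^\infty(B_r(z))}.
\end{equation}
\end{lemma}

\begin{proof}
As $\Delta w$ is bounded, Calder\'on--Zygmund theory gives $|P_{z,r_0}|\le C$ and the $BMO$ estimate
$$
\int_{B_r(z)}|D^2w-P_{z,r}|^{2n}\,dx\le Cr^n.
$$
Morrey's inequality then implies \eqref{eq:morrey}.

For \eqref{eq:incr}, let $w_1$ be the Newtonian potential of $(e\cdot\mu)\chi_{B_r(z)}$. The function $e\cdot w-w_1$ is harmonic in $B_r(z)$, so its Hessian has the same average over $B_r(z)$ and over $B_{r/2}(z)$. The averages of $D^2w_1$ over these balls are bounded by the right hand side of \eqref{eq:incr}, since $\norm{D^2w_1}_{L^2(\R^n)}=\norm{e\cdot\mu}_{L^2(B_r(z))}$.
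\end{proof}

To compare $P_{z,r}$ with the forcing term, we introduce the set of \emph{approximate normals} at $p\in M$ and scale $r$:
\begin{equation}\label{eq:N}
N_r(p)=\big\{\nu\in\R^m:\ |\nu|\le1,\ \ \nu\cdot(y-p)\le r^2+|y-p|^2\ \text{ for all }y\in M\big\}.
\end{equation}
It is convex and contains $0$. By \eqref{eq:normal}, it also contains all unit normals at $p$. The next lemma says that, up to constants, the forcing term lies in this set while the averaged Hessian lies in its polar.

\begin{lemma}\label{lemma:dual}
Let $z\in B_{1/2}$, $r\le r_0$, and $p=u(z)$.
\begin{enumerate}[(i)]
\item $|\nu\cdot P_{z,r}|\le C$ for every $\nu\in N_r(p)$.
\item If $x\in B_r(z)$ and $\nu$ is a unit normal at $u(x)$, then $\nu\in C\,N_r(p)$. In particular, $\mu(x)\in C\,N_r(p)$ for a.e.\ $x\in B_r(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in B_r(z)$ and $\nu\in N_r(u(x))$, and write $L=\norm{\nabla u}_{L^\infty(B_{3/4})}$. By \eqref{eq:N}, the function
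$$
\psi=(1+16L^2)r^2-\nu\cdot(u-u(x))
$$
is non-negative in $B_{4r}(x)\subset B_{3/4}$. It satisfies $|\Delta\psi|\le C$ and $\psi(x)\le Cr^2$. The Harnack inequality gives $\psi\le Cr^2$ in $B_{2r}(x)$, and therefore
\begin{equation}\label{eq:growth}
|\nu\cdot(u-u(x))|\le Cr^2\quad\text{in }B_{2r}(x).
\end{equation}

Taking $x=z$, the interior $W^{2,2}$ estimate shows that $\int_{B_r(z)}|\nu\cdot D^2u|^2\le Cr^n$. As $D^2h$ is bounded, this proves (i).

If $\nu$ is a unit normal at $u(x)$, then \eqref{eq:growth} gives $|\nu\cdot(u(x)-p)|\le Cr^2$. Hence, by \eqref{eq:normal}, for every $y\in M$ we have
$$
\nu\cdot(y-p)\le\tfrac12|y-u(x)|^2+Cr^2\le|y-p|^2+Cr^2,
$$
where we used $|u(x)-p|\le Lr$. Thus $\nu/C\in N_r(p)$. The last assertion follows from Lemma \ref{lemma:EL} and the bound $|\mu|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:reg}]
Fix $z\in B_{1/2}$. For $k\geq6$, write $P_k=P_{z,2^{-k}}$ and $B^k=B_{2^{-k}}(z)$. In view of \eqref{eq:morrey}, it suffices to prove that $|P_k|\le C\sqrt k$ in case (a), and that $|P_k|\le CS_\omega(2^{-k})$ in case (b). Note that \eqref{eq:incr} gives
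\begin{equation}\label{eq:step}
|P_{k+1}-P_k|\le C,\qquad\text{and}\qquad P_{k+1}=P_k\ \text{ if }\mu=0\text{ a.e.\ in }B^k.
\end{equation}

(a) By Lemma \ref{lemma:dual}, $|P_k^{ij}\cdot\mu|\le C$ a.e.\ in $B^k$. We may therefore apply \eqref{eq:incr} with $e=P_k^{ij}$ to get
$$
|P_{k+1}|^2-|P_k|^2=2\sum_{i,j}P_k^{ij}\cdot\big(P_{k+1}^{ij}-P_k^{ij}\big)+|P_{k+1}-P_k|^2\le C.
$$
Summing over $k$ yields $|P_k|\le C\sqrt k$.

(b) Let $Z=\{u\in\partial M\}$. Since $\partial M$ is $C^1$, we have $\mu=|\mu|\,\nu(u)$ a.e.\ in $Z$, and $\mu=0$ a.e.\ outside $Z$. We claim that, whenever $6\le J\le K$,
\begin{equation}\label{eq:JK}
|P_K|\le C\Big(\sqrt J+\sum_{k=J}^{K-1}\omega(2^{-k})\Big).
\end{equation}
There are two cases.

\emph{Case 1: $B^J\cap Z=\emptyset$.} Then $P_K=P_J$ by \eqref{eq:step}, and \eqref{eq:JK} follows from (a).

\emph{Case 2: $B^J\cap Z\neq\emptyset$.} Let $k_0$ be the largest $k\in[J,K]$ such that $B^k$ meets $Z$. Pick $x_0\in B^{k_0}\cap Z$ and put $\nu_0=\nu(u(x_0))$. By positive reach, $\nu_0$ is a normal in the sense above, so Lemma \ref{lemma:dual} gives
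$$
|\nu_0\cdot P_{k_0}|\le C.
$$
Let $e$ be a unit vector orthogonal to $\nu_0$. If $J\le k\le k_0$, then $x_0\in B^k$. Since $u$ is Lipschitz and $\omega$ is concave,
$$
|e\cdot\mu|\le C|\nu(u)-\nu_0|\le C\omega(2^{-k})\quad\text{a.e.\ in }B^k\cap Z.
$$
Hence \eqref{eq:incr} and (a) give
$$
|e\cdot P_{k_0}|\le C\sqrt J+C\sum_{k=J}^{k_0-1}\omega(2^{-k}).
$$
Finally, $|P_K-P_{k_0}|\le C$ by \eqref{eq:step} and the choice of $k_0$. This proves \eqref{eq:JK}.

By concavity, $\omega(2^{-k})\le C\int_{2^{-k-1}}^{2^{-k}}\frac{\omega(t)}t\,dt$. Minimising \eqref{eq:JK} over $J$, we conclude that $|P_K|\le CS_\omega(2^{-K})$.
\end{proof}

\section{Proof of Theorem \ref{theorem:sharp}: sharpness}\label{section:sharp}

We first work with $n=2$ and $m=4$. The plan is to write down a map $u=(a,b,c)\in\R^2\times\R\times\R$, and then to fit a target around it. The component $b$ is a variant of the classical example of a function with continuous Laplacian and unbounded Hessian. Its growth rate comes from the differential equation suggested by Section \ref{section:reg}. Here constants $C$ depend only on $\omega$, and are independent of the small parameters $\e$ and $\rho$ chosen below.

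\begin{lemma}\label{lemma:profile}
There is a smooth increasing function $S:[0,\infty)\to[1,\infty)$ such that $S'\le 1$,
\begin{equation}\label{eq:profile}
S(\ell)\geq\tfrac12S_\omega(e^{-\ell}),\quad\text{and}\quad|S^{(j)}(\ell)|\le C\min\Big\{\omega(e^{-2\ell}),\frac1{S(\ell)}\Big\}\ \text{ for }j=1,2,3.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma(\ell)=\omega(e^{-2\ell})$, and let $S_0$ solve
$$
S_0'=\min\{\sigma,1/S_0\},\qquad S_0(0)=1.
$$
Then $S_0'$ is positive, non-increasing, and at most $1$. Put $S(\ell)=\int S_0(\ell+t)\eta(t)\,dt$, where $0\le\eta\in C_c^\infty((0,1))$ has integral one. Then $S_0\le S\le2S_0$, $0<S'\le1$, and $|S^{(j)}|\le CS_0'$. This gives the second inequality in \eqref{eq:profile}.

For the first one, let $\ell'$ be the largest $t\in[0,\ell]$ with $\sigma(t)\geq1/S_0(t)$, and let $\ell'=0$ if there is no such $t$. If $\ell'>0$, then $S_0'\geq S_0'(\ell')=1/S_0(\ell')$ on $[0,\ell']$. In any case, $S_0(\ell')^2\geq S_0(\ell')+\ell'\geq1+\ell'$. On $(\ell',\ell)$ we have $S_0'=\sigma$. Therefore
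$$
S_0(\ell)\geq\sqrt{1+\ell'}+\frac12\int_{e^{-2\ell}}^{e^{-2\ell'}}\frac{\omega(t)}t\,dt\geq\tfrac12S_\omega(e^{-2\ell})\geq\tfrac12S_\omega(e^{-\ell}).\qedhere
$$
\end{proof}

For $x\in B_1\subset\R^2$, write $\ell_x=\log(1/|x|)$, and define
$$
b(x)=\e\,S(\ell_x)\,x_1x_2,\qquad\theta(x)=\Delta b(x)=\e\,(S''-4S')(\ell_x)\,\frac{x_1x_2}{|x|^2},
$$
with $b(0)=\theta(0)=0$. By Lemma \ref{lemma:profile},
\begin{equation}\label{eq:b}
\begin{gathered}
|D^jb(x)|\le C\e\,S(\ell_x)|x|^{2-j}\quad\text{for }j=0,1,2,\\
|\theta(x)|+|x||\nabla\theta(x)|\le C\e\min\Big\{\omega(|x|^2),\frac1{S(\ell_x)}\Big\}.
\end{gathered}
\end{equation}
In particular, $b\in W^{2,p}(B_1)$ for all $p<\infty$, and $\nabla b(0)=0$. The product $\theta\nabla b$ is Lipschitz with constant $C\e^2$, and it vanishes at the origin. We also have
\begin{equation}\label{eq:taylor}
|\theta(x)|\,\big|b(x')-b(x)-\nabla b(x)\cdot(x'-x)\big|\le C\e^2|x'-x|^2\quad\text{for }x,x'\in B_1.
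\end{equation}
To see this, let $x\ne0$, and note that $S(\ell_y)\le S(\ell_x)+\log^+(|x|/|y|)$ for all $y$. If $|x'-x|\le|x|/2$, then $|D^2b|\le C\e S(\ell_x)$ on the segment $[x,x']$. Otherwise $|x|,|x'|\le3|x'-x|$, and each of $b(x')$, $b(x)$ and $\nabla b(x)\cdot(x'-x)$ is bounded in absolute value by $C\e S(\ell_x)|x'-x|^2$. In both cases \eqref{eq:taylor} follows from $|\theta(x)|\le C\e/S(\ell_x)$.

We treat the two examples together, by means of the parameters
$$
(\gamma,\kappa)=(\tfrac14,1)\ \text{ for the first one},\qquad(\gamma,\kappa)=(-1,0)\ \text{ for the convex one}.
$$
Note that $\kappa-\gamma\geq\frac34$. Put $c(x)=\gamma|x|^2$. The remaining components are chosen so that the forcing term is orthogonal to the image of the map.

\begin{lemma}\label{lemma:a}
If $\e\le1$ and $\rho>0$ is small, there is $a\in C^2(\overline B_\rho;\R^2)$ such that
\begin{equation}\label{eq:a}
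\partial_ia\cdot\Delta a+\theta\,\partial_ib+\partial_ic=0\quad\text{for }i=1,2.
\end{equation}
Moreover, $|Da-I|\le C\rho^2$, $|D^2a|\le C\rho$, and $\Delta a$ is Lipschitz with constant $C$.
\end{lemma}

\begin{proof}
The field $F=-\theta\nabla b-\nabla c$ is Lipschitz with constant $C$, and $F(0)=0$. We look for $a$ in the form $a(x)=x+\rho\,\alpha(x/\rho)$. Then \eqref{eq:a} becomes
$$
\Delta\alpha=(I+D\alpha^T)^{-1}\,\rho F(\rho\,\cdot)\quad\text{in }B_1,
$$
and we impose $\alpha=0$ on $\partial B_1$. Since $\norm{\rho F(\rho\,\cdot)}_{C^{0,1}(B_1)}\le C\rho^2$, the Schauder estimates and the contraction principle give a solution with $\norm{\alpha}_{C^{2,1/2}(B_1)}\le C\rho^2$. The bounds on $Da$ and $D^2a$ follow. They imply that $\Delta a=(Da^T)^{-1}F$ is Lipschitz with constant $C$.
\end{proof}

We now set
$$
u=(a,b,c),\qquad\mu=(\Delta a,\theta,1),\qquad f=(4\gamma-1)e_4.
$$
Thus $f=0$ in the first example and $f=-5e_4$ in the second. In both,
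\begin{equation}\label{eq:system}
\Delta u=f+\mu\qquad\text{and}\qquad\mu\cdot\partial_iu=0\quad\text{in }B_\rho.
\end{equation}

\begin{lemma}\label{lemma:target}
If $\e$ and $\rho$ are small, there is a set $M\subset\R^4$ of positive reach, with $\partial M\in C^{1,\omega}$, such that $u(B_\rho)\subset\partial M$ and
\begin{equation}\label{eq:support}
\mu(x)\cdot(p-u(x))\le\kappa\,|p-u(x)|^2\quad\text{for all }x\in B_\rho\text{ and }p\in M.
\end{equation}
If $\kappa=0$, then $M$ is convex.
\end{lemma}

\begin{proof}
For $x\in B_\rho$, we define
$$
Y=(a,b)\in\R^3,\qquad g=\kappa|a|^2-c\in\R,\qquad\xi=(\Delta a+2\kappa a,\theta)\in\R^3.
$$
We shall find a convex function $G$ on $\R^3$ with $G(Y)=g$ and $\nabla G(Y)=\xi$.

Let $x\neq x'$ be points of $B_\rho$, and let $d=|x'-x|$. Expanding the square gives
\begin{align*}
\Gamma(x',x)&:=g(x')-g(x)-\xi(x)\cdot(Y(x')-Y(x))\\
&=\kappa|a(x')-a(x)|^2-\mu(x)\cdot(u(x')-u(x)).
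\end{align*}
By \eqref{eq:system}, we may subtract $Du(x)(x'-x)$ from $u(x')-u(x)$ in the last term. Lemma \ref{lemma:a} and \eqref{eq:taylor} then show that
$$
\big|\mu(x)\cdot(u(x')-u(x))-\gamma d^2\big|\le C(\rho^2+\e^2)d^2.
$$
Also, $|a(x')-a(x)|^2\geq(1-C\rho^2)d^2$. As $\kappa-\gamma\geq\frac34$, for small $\e$ and $\rho$ we obtain
\begin{equation}\label{eq:gap}
\Gamma(x',x)\geq\tfrac12d^2.
\end{equation}

Let $r=\max\{|x|,|x'|\}$. By Lemma \ref{lemma:a} and \eqref{eq:b}, treating the cases $d\le r/2$ and $d>r/2$ separately,
$$
|\xi(x)-\xi(x')|\le Cd+C\omega(r^2)\frac dr.
$$
We claim that there is $K$, independent of $x$ and $x'$, such that
\begin{equation}\label{eq:jets}
|\xi(x)-\xi(x')|\,t\le\tfrac12d^2+K\int_0^t\omega(s)\,ds\quad\text{for all }t>0.
\end{equation}
By concavity, $\int_0^t\omega\geq\frac12t\,\omega(t)$. For $t\geq1$ the claim is clear, since the oscillation of $\xi$ is bounded. Let $t<1$. Then $t\le C\omega(t)$, so that
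$$
Cdt\le\tfrac14d^2+Ct\,\omega(t).
$$
If $t\geq r^2$, then $\omega(r^2)\frac dr\,t\le2t\,\omega(t)$. If $t<r^2$, then $\omega(r^2)/r^2\le\omega(t)/t$ and $\omega\le1$, whence
$$
C\omega(r^2)\frac dr\,t\le\tfrac14d^2+C\omega(r^2)^2\frac{t^2}{r^2}\le\tfrac14d^2+Ct\,\omega(t).
$$
This proves \eqref{eq:jets}.

Consider the affine functions $l_x(y)=g(x)+\xi(x)\cdot(y-Y(x))$. By \eqref{eq:gap} and \eqref{eq:jets},
$$
l_x(y)-l_{x'}(y)=-\Gamma(x',x)+(\xi(x)-\xi(x'))\cdot(y-Y(x'))\le K\int_0^{|y-Y(x')|}\omega(s)\,ds.
$$
Lemma \ref{lemma:ext} therefore provides a convex function $G\in C^1(\R^3)$ with $G(Y)=g$ and $\nabla G(Y)=\xi$, whose gradient has modulus of continuity $CK\omega$. We define
$$
M=\big\{(y,t)\in\R^3\times\R:\ t\le\kappa(y_1^2+y_2^2)-G(y)\big\}.
$$
Then $\partial M\in C^{1,\omega}$, $u(B_\rho)\subset\partial M$, and $M$ is convex if $\kappa=0$. At a point $q=(y,t)\in\partial M$, the vector
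$$
n_q=\big(\nabla G(y)-2\kappa(y_1,y_2,0),\,1\big)
$$
points in the direction of the outer normal, and $|n_q|\geq1$. The convexity of $G$ gives
$$
n_q\cdot(p-q)\le\kappa|p-q|^2\quad\text{for all }p\in M.
$$
So $M$ has an exterior ball of radius $\frac12$ at each boundary point, and hence positive reach. Finally, $n_{u(x)}=\mu(x)$, which gives \eqref{eq:support}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:sharp}]
For general $n\geq2$ and $m\geq4$, we replace $M$ by $M\times\R^{m-4}$, extend $u$, $\mu$ and $f$ by zero components, and let them be independent of $x_3,\dots,x_n$. This preserves \eqref{eq:system} and \eqref{eq:support}.

Let $v$ be an $M$-valued map with $v-u\in W^{1,2}_0(B_\rho)$. Computing the energies on $B_\rho\subset\R^n$, we get from \eqref{eq:system} and \eqref{eq:support} that
\begin{align*}
E(v)-E(u)&=\int_{B_\rho}\Big(\tfrac12|\nabla(v-u)|^2-\mu\cdot(v-u)\Big)\,dx\\
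&\geq\int_{B_\rho}\Big(\tfrac12|\nabla(v-u)|^2-\kappa|v-u|^2\Big)\,dx.
\end{align*}
By the Poincar\'e inequality, this is non-negative if $\rho$ is small. Thus $u$ is a minimiser in $B_\rho$. Moreover, by \eqref{eq:profile},
$$
\partial_2b(re_1)-\partial_2b(0)=\e\,rS(\log\tfrac1r)\geq\frac\e2\,rS_\omega(r).
$$
As $S_\omega$ is non-increasing, the map $u(\rho\,\cdot)$ satisfies \eqref{eq:lower}. It is a constraint map in $B_1$ with force $\rho^2f$.
\end{proof}

\section{Proof of Theorem \ref{theorem:corner}: targets with corners}\label{section:corner}

We return to the notation of Section \ref{section:reg}, with $r_k=2^{-k}$. By \eqref{eq:morrey}, it is enough to bound $P_k$ uniformly in $k\geq6$ and $z\in B_{1/2}$. For a subspace $V\subset\R^m$, we denote by $\pi_V$ the orthogonal projection onto $V$.

The following criterion applies the dichotomy one direction at a time. A direction is first controlled by the approximate normals. Once they stop controlling it, the forcing term in that direction is summable.

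\begin{lemma}\label{lemma:flag}
Let $p=u(z)$. Suppose that there are subspaces $V_6\supset V_7\supset\cdots$ of $\R^m$ and a constant $A\geq1$ such that
\begin{gather}
|\pi_{V_k}y|\le A\sup_{\nu\in N_{r_k}(p)}|\nu\cdot y|\quad\text{for all }y\in\R^m\text{ and }k\geq6,\label{eq:D1}\\
\sum_{k\geq6}\ \sup_{\nu\in N_{r_k}(p)}\dist(\nu,V_k)\le A.\label{eq:D2}
\end{gather}
Then $|P_k|\le CA$ for all $k\geq6$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis of $\R^m$ such that, for every $k$, each basis vector either lies in $V_k$ or is orthogonal to it. Let $e$ be one of these vectors.

As long as $e\in V_k$, Lemma \ref{lemma:dual}(i) and \eqref{eq:D1} give $|e\cdot P_k|\le CA$. If this holds for all $k$, we are done. Otherwise, let $k_0$ be the first index with $e\perp V_{k_0}$. Then $|e\cdot P_{k_0}|\le CA$, by \eqref{eq:step} if $k_0>6$ and by Lemma \ref{lemma:bmo} if $k_0=6$. For $k\geq k_0$, Lemma \ref{lemma:dual}(ii) and \eqref{eq:incr} give
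$$
|e\cdot(P_{k+1}-P_k)|\le C\sup_{\nu\in N_{r_k}(p)}\dist(\nu,V_k).
$$
We conclude by summing and using \eqref{eq:D2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:corner}]
In cases (a) and (b) the set $M$ is convex, so no dilation is needed to have $R=1$. We verify \eqref{eq:D1} and \eqref{eq:D2} with $A$ independent of $p$.

(a) Let $M=\{y:\nu_i\cdot y\le h_i\text{ for }1\le i\le N\}$ with $|\nu_i|=1$, and put
$$
d_i=h_i-\nu_i\cdot p\geq0,\qquad V_k=\operatorname{span}\{\nu_i:d_i\le r_k^2\}.
$$
If $d_i\le r_k^2$, then $\nu_i\in N_{r_k}(p)$. As only finitely many sets of indices can occur, \eqref{eq:D1} holds uniformly.

Let $e\perp V_k$ be a unit vector, and let $s$ be the minimum of $r_k$ and of all the $d_i$ that exceed $r_k^2$. Then $p\pm se\in M$. So every $\nu\in N_{r_k}(p)$ satisfies
$$
|\nu\cdot e|\le\frac{r_k^2}s+s\le2r_k+\sum_{i:\,d_i>r_k^2}\frac{r_k^2}{d_i}.
$$
For each $i$, the terms $r_k^2/d_i$ that occur form a geometric series with first term less than $1$. This gives \eqref{eq:D2}.

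(b) We start with the cone, endowed with the Frobenius inner product. After a rotation, $p=\operatorname{diag}(d_1,\dots,d_d)$. Let $I_k=\{i:d_i\le r_k^2\}$, and let $V_k$ be the space of symmetric matrices supported in $I_k\times I_k$. For each unit vector $\zeta\in\operatorname{span}\{e_i:i\in I_k\}$ and each $y\in M$,
$$
-(\zeta\otimes\zeta)\cdot(y-p)\le\zeta\cdot p\zeta\le r_k^2.
$$
Hence $-\zeta\otimes\zeta\in N_{r_k}(p)$, and \eqref{eq:D1} follows.

Now let $\nu\in N_{r_k}(p)$ and $i\notin I_k$. The matrices
\begin{gather*}
p\pm\min\{d_i,r_k\}\,e_i\otimes e_i,\\
p\pm s\,(e_i\otimes e_j+e_j\otimes e_i)+\frac{s^2}{d_i}\,e_j\otimes e_j,\qquad j\neq i,\quad s=r_k\min\{1,\sqrt{d_i}\},
\end{gather*}
are positive semidefinite. Inserting them in \eqref{eq:N}, we find
$$
|\nu_{ij}|\le C\Big(r_k+\frac{r_k}{\sqrt{d_i}}\Big)\quad\text{for all }j.
$$
Since $r_k<\sqrt{d_i}$, summing geometric series gives \eqref{eq:D2}.

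For matrices with trace one, we use the spaces $V_k+\R I$. The set $N_{r_k}(p)$ now also contains $\pm I/\sqrt d$, so \eqref{eq:D1} holds with $A$ depending only on $d$. Given $\nu\in N_{r_k}(p)$, put $\nu'=\nu-(\nu\cdot p)I$. If $y$ is positive semidefinite and $|y-p|$ is smaller than a dimensional constant, then
$$
\nu'\cdot(y-p)=(\tr y)\,\nu\cdot\Big(\frac y{\tr y}-p\Big)\le C\big(r_k^2+|y-p|^2\big).
$$
For all other $y$ the bound is trivial. So $\nu'/C$ is an approximate normal to the cone at $p$, and \eqref{eq:D2} follows from the previous case.

(c) In both situations, the $(m-1)$-th largest singular value of $\nabla u(z)$ is at least $\beta/2$, where $\beta=|\nabla u(z)|$. So there is a subspace $T\subset\R^m$ of dimension $m-1$ such that
$$
|\nu\cdot\nabla u(z)|\geq\frac\beta2|\pi_T\nu|\quad\text{for all }\nu\in\R^m.
$$
By Lemmas \ref{lemma:EL} and \ref{lemma:bmo} and the bound $|P_k|\le C\sqrt k$, we have $|\nabla u-\nabla u(z)|\le C_0r_k^{1/2}$ in $B^k$, for a constant $C_0$ of the usual type. If $\nu$ is a unit normal at $u(x)$, then $\nu\cdot\nabla u(x)=0$ by \eqref{eq:normal}. Since $f=0$, we deduce that a.e.\ in $B^k$
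\begin{equation}\label{eq:rank}
|\mu|\le|\nabla u|^2\le C(\beta^2+r_k)\qquad\text{and}\qquad\beta\,|\pi_T\mu|\le2C_0r_k^{1/2}|\mu|.
\end{equation}
Let $k_0\geq6$ be the first index with $4C_0r_{k_0}^{1/2}\le\beta$, and let $k_0=\infty$ if $\beta=0$.

For $k<k_0$, we have $|\mu|\le Cr_k$ in $B^k$. Hence $|P_k|\le C$ for all $k\le k_0$, by \eqref{eq:incr}.

For $k\geq k_0$, \eqref{eq:rank} gives $|\pi_T\mu|\le C\beta r_k^{1/2}$ in $B^k$. This is summable, so $|\pi_TP_k|\le C$ for all $k$. If $\mu$ does not vanish a.e.\ in $B^k$, then \eqref{eq:rank} provides a unit normal $\nu$ at a point of $u(B^k)$ with $|\pi_T\nu|\le\frac12$. Lemma \ref{lemma:dual} gives $|\nu\cdot P_k|\le C$. As $T$ has codimension one, it follows that $|P_k|\le C$. From the first index $k\geq k_0$ for which $\mu=0$ a.e.\ in $B^k$, the sequence $P_k$ is constant, and it is bounded by \eqref{eq:step}.
\end{proof}

\section{Discussions and future directions}\label{section:discuss}

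\subsection{The dimension of the target}
The example of Section \ref{section:sharp} needs four components. Two of them record the position $x$, which allows the tilt $\theta$ of the normal to be prescribed freely. The third carries the large Hessian, and the fourth presses the map against the obstacle. Theorem \ref{theorem:corner}(c) shows that, for $f=0$, nothing of this kind happens in the plane, or for conformal surfaces in $\R^3$.

For $m=3$, our positive results apply, but we have not decided whether the Dini condition is needed. The difficulty lies near points where $\nabla u$ has rank one.

\bigskip
\noindent
{\bf Question 1:} Let $M\subset\R^3$ have positive reach, and let $f=0$. Is every continuous constraint map locally of class $C^{1,1}$?

\subsection{Other convex targets}
For a convex target, the proof of Lemma \ref{lemma:EL} gives $|\mu|\le|f|$, because $\Pi$ is $1$-Lipschitz. Thus the continuity assumption is automatically satisfied, and Theorem \ref{theorem:reg}(a) gives the best estimate valid for all convex constraints. For an individual convex set, Lemma \ref{lemma:flag} is a sufficient condition for $C^{1,1}$ regularity that involves only the geometry of the set. We do not claim that it is necessary.

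\bigskip
\noindent
{\bf Question 2:} Can one characterise the convex sets for which all constraint maps with smooth $f$ are locally of class $C^{1,1}$?

\appendix

\section{Technical tools}

The first lemma is classical, and we recall its short proof.

\begin{lemma}\label{lemma:lip}
Let $u\in W^{1,2}(B_1;\R^m)$ be continuous. Suppose that $\Delta u\in L^1$ and $|\Delta u|\le|\nabla u|^2+K$ for some constant $K$. Then $\nabla u$ is locally H\"older continuous.
\end{lemma}

\begin{proof}
We work with small balls $B_r=B_r(z)$ contained in a fixed compact subset of $B_1$. Let $v$ be the harmonic map in $B_r$ with the same boundary values as $u$, and let $\delta_r$ be the diameter of $u(\overline B_r)$. By the maximum principle, $|u-v|\le\delta_r$. Testing the equation with $u-v$ gives
\begin{equation}\label{eq:replace}
\int_{B_r}|\nabla(u-v)|^2\,dx\le\delta_r\int_{B_r}(|\nabla u|^2+K)\,dx.
\end{equation}
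Consequently, for $s<r$,
$$
\int_{B_s}|\nabla u|^2\,dx\le C\Big(\frac{s^n}{r^n}+\delta_r\Big)\int_{B_r}|\nabla u|^2\,dx+Cr^n.
$$
Since $\delta_r\to0$ uniformly, the usual iteration yields $\int_{B_r}|\nabla u|^2\le Cr^{n-1/2}$. By Morrey's lemma, $\delta_r\le Cr^{3/4}$. The right hand side of \eqref{eq:replace} is then at most $Cr^{n+1/4}$, and Campanato's iteration shows that $\nabla u\in C^{0,1/8}_{\rm loc}$.
\end{proof}

The second lemma is the convex extension theorem of Azagra and Mudarra \cite{AM17}. We use the form and the proof given by Azagra, Le Gruyer and Mudarra \cite{ALM18}; see also \cite{KK01} for the regularity of convex envelopes.

\begin{lemma}\label{lemma:ext}
Let $\omega$ be a modulus, and let $\Phi(y)=\int_0^{|y|}\omega(s)\,ds$ for $y\in\R^N$. Let $(Y_i)$ be a family of points in $\R^N$ and $(l_i)$ a family of affine functions such that
$$
l_i\le l_j+K\Phi(\cdot-Y_j)\quad\text{in }\R^N,\text{ for all }i,j.
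$$
Then there is a convex function $G\in C^1(\R^N)$ such that $G(Y_i)=l_i(Y_i)$ and $\nabla G(Y_i)=\nabla l_i$ for all $i$, and
$$
|\nabla G(y)-\nabla G(y')|\le CK\omega(|y-y'|)\quad\text{for all }y,y'\in\R^N,
$$
where $C$ is a numerical constant.
\end{lemma}

\begin{proof}
Let $G$ be the convex envelope of $G_0=\inf_j\{l_j+K\Phi(\cdot-Y_j)\}$. By assumption,
$$
l_i\le G\le l_i+K\Phi(\cdot-Y_i),
$$
so $G$ has the required value and gradient at each $Y_i$.

Since $\omega$ is concave, the field $\nabla\Phi(y)=\omega(|y|)\,y/|y|$ has modulus of continuity $3\omega$. Hence each function $H$ in the infimum satisfies
\begin{equation}\label{eq:second}
H(y+h)+H(y-h)-2H(y)\le CK|h|\,\omega(|h|)\quad\text{for all }y,h.
\end{equation}
This inequality passes to the infimum $G_0$. It also passes to $G$. Indeed, $G(y)$ is the infimum of $\sum t_iG_0(y_i)$ over all convex combinations $\sum t_iy_i=y$, and we may translate all the points $y_i$ by $\pm h$.

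A convex function satisfying \eqref{eq:second} is differentiable, and
$$
0\le G(y+h)-G(y)-\nabla G(y)\cdot h\le CK|h|\,\omega(|h|).
$$
Comparing these expansions at $y$ and $y'$ on the ball of radius $|y-y'|$ around $y$, we obtain the bound on $\nabla G(y)-\nabla G(y')$.
\end{proof}

\end{document}
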